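# Intermediate predicate logics without modal companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every intermediate propositional logic embeds into an extension of S4 by the Gödel translation. We show that this fails for predicate logics, and we determine exactly which propositional fragments guarantee such an embedding: those of finite depth. We also show that quantified Grzegorczyk logic is not a modal companion of intuitionistic predicate logic IQC. In fact, every modal companion of IQC has propositional fragment S4. There is no greatest companion of IQC, and there are continuum many maximal ones. Finally, we prove that the tense logic Q°S4.t of Bezhanishvili and Carai and Corsi's logic Q°K+BF are Kripke incomplete.

## 1. Introduction

The Gödel translation commutes with $\bot,\wedge,\vee,\exists$ and satisfies
$$P(\bar x)^t=\Box P(\bar x),\qquad(\alpha\to\beta)^t=\Box(\alpha^t\to\beta^t),\qquad(\forall x\,\alpha)^t=\Box\forall x\,\alpha^t .$$
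A modal predicate logic $M\supseteq\mathsf{QS4}$ is a *modal companion* of a predicate logic $L\supseteq\mathsf{IQC}$ if $L=\{\alpha:\alpha^t\in M\}$.

The propositional theory rests on three facts [CZ, §9.6]. Every superintuitionistic logic has a modal companion (Dummett and Lemmon). The logic $\mathsf{Grz}$ is a companion of intuitionistic logic (Grzegorczyk). It is the greatest one (Esakia). We show that all three fail with quantifiers.

### Previous results

**Existence.** Rasiowa and Sikorski [RS] proved that $\mathsf{QS4}$ is a companion of $\mathsf{IQC}$. Every Kripke complete logic has a companion, namely the modal logic of its frames. The general existence problem has remained open; see [GSS, §2.11] and [BC3, Rem. 3.10].

**Grzegorczyk's logic.** Pankratyev claimed in 1989 that $\mathsf{QGrz}$ is a companion of $\mathsf{IQC}$, and Naumov claimed in 1991 that it is not the greatest one. As explained in [BC2, BC3], both arguments use the Flagg–Friedman translation [FF], which Inoué showed is not faithful. Whether $\mathsf{QGrz}$ is a companion is stated as open in [BC2].

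**Greatest companions.** The best results concern one-variable fragments. There Grzegorczyk's logic is a companion of intuitionistic logic, but Bezhanishvili and Carai proved that the Blok–Esakia theorem fails [BC2] and that there is no greatest companion [BC3]. Adding Casari's axiom restores a greatest companion [BC4]. The full predicate case is left open in [BC3].

**The temporal translation.** In [BC1], $\mathsf{IQC}$ is embedded into a tense predicate logic $\mathsf{Q^\circ S4.t}$. That paper asks about extending the embedding to intermediate logics, and whether $\mathsf{Q^\circ S4.t}$ is Kripke complete. It relates the second question to Corsi's completeness problem for $\mathsf{Q^\circ K+BF}$ [Co, p. 1510]. Belardinelli [Be] proved incompleteness for a related system whose language has an existence predicate.

### New results

Let $\mathsf{QG}$ be first-order Gödel logic, that is, $\mathsf{IQC}$ with the axioms
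$$(p\to q)\vee(q\to p),\qquad \forall x(Ax\vee q)\to\forall xAx\vee q .$$
Put $\mathrm{bd}_0=\bot$ and $\mathrm{bd}_{n+1}=p_{n+1}\vee(p_{n+1}\to\mathrm{bd}_n)$. A logic has *finite depth* if it contains some $\mathrm{bd}_n$. A superintuitionistic predicate logic is *intermediate* if it is contained in classical predicate logic.

**Theorem A.**

1. There is a classically valid sentence $\psi$ such that no logic between $\mathsf{IQC}+\psi$ and $\mathsf{QG}+\psi$ has a modal companion.
2. Every superintuitionistic predicate logic of finite depth has a modal companion.
3. Let $\Lambda$ be an intermediate propositional logic. All intermediate predicate logics with propositional fragment $\Lambda$ have modal companions if and only if $\Lambda$ has finite depth. Continuum many intermediate predicate logics have no modal companion.

**Theorem B.** Every modal companion of $\mathsf{IQC}$ has propositional fragment exactly $\mathsf{S4}$. In particular, $\mathsf{QGrz}$ is not a modal companion of $\mathsf{IQC}$.

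**Theorem C.** $\mathsf{IQC}$ has exactly $2^{\aleph_0}$ maximal modal companions. In particular, it has no greatest one.

**Theorem D.** The logics in Theorem A(1) do not embed fully and faithfully into any extension of $\mathsf{Q^\circ S4.t}$ by the translation of [BC1]. Both $\mathsf{Q^\circ S4.t}$ and $\mathsf{Q^\circ K+BF}$ are Kripke incomplete.

The sentence $\psi$ uses several variables. We do not settle the existence problem for one-variable logics.

## 2. Preliminaries

We follow [GSS]. The language has countably many predicate letters of each arity, and no equality or function symbols. Logics are closed under modus ponens, generalization, and substitution of formulas, possibly with parameters, for predicate letters. Modal logics are also closed under necessitation.

A modal Kripke model has a preorder $\le$ and nonempty increasing domains $D_w$. In such a model we write $w\Vdash\alpha$ for $w\models\alpha^t$. This relation is persistent and obeys the usual intuitionistic forcing clauses. We abbreviate
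$$\alpha\prec\beta\ :=\ (\beta\to\alpha)\to\alpha .$$

We use the following standard facts. For (F1)–(F3), see [GSS].

**(F1)** The logic $\mathsf{IQC}+\Sigma$ is obtained by taking all substitution instances of $\Sigma$ as axioms, with no further use of substitution. The same holds for $\mathsf{QS4}+\Sigma$.

**(F2)** $\mathsf{QS4}$ is sound and complete for modal Kripke models. $\mathsf{IQC}$ is sound for interpretations in complete Heyting algebras.

**(F3)** Every consistent $L\supseteq\mathsf{IQC}$ has a canonical model $\mathfrak M_L$. Fix an uncountable set of constants. A world $w$ consists of a countably infinite set $D_w$ of these constants and a consistent $L$-theory $\Gamma_w$ over $D_w$ with the disjunction and existence properties. Worlds are ordered by inclusion. We have $w\Vdash\alpha$ iff $\alpha\in\Gamma_w$, and the constant-free formulas forced everywhere are exactly those of $L$. The union of an increasing $\omega$-sequence of worlds is again a world.

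**(F4)** An intermediate propositional logic that is not of finite depth is contained in Dummett's logic $\mathsf{LC}$, axiomatized by $(p\to q)\vee(q\to p)$ [Ho]. There are continuum many intermediate logics contained in $\mathsf{LC}$, by Jankov's construction [Ja].

## 3. A logic without a modal companion

We construct sentences $\psi$ and $\theta$ with
$$\theta^t\in\mathsf{QS4}+\psi^t\qquad\text{and}\qquad\theta\notin\mathsf{QG}+\psi. \tag{1}$$
The countermodel takes values in a chain with infinitely many limit points. Any one intuitionistic formula reaches only finitely many of them. In contrast, a modal formula can express "the next limit point above the value of $Ay$" uniformly in $y$.

### 3.1. The sentences

Let $A,B,P$ be unary letters and $q$ a propositional letter. Put
$$x\lessdot y\ :=\ (Ax\prec Ay)\wedge\forall z\big((Az\to Ax)\vee(Ay\to Az)\big).$$
Let $H$ be the conjunction of
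$$\begin{aligned}
H_1:\quad&\forall x\exists y\,(x\lessdot y)\ \wedge\ \forall y\exists x\,(x\lessdot y),\\
H_2:\quad&\forall x\exists y\,(Bx\leftrightarrow Ay)\ \wedge\\
&\forall x\forall y\,\big[\big((Ax\prec Ay)\wedge(Bx\prec By)\big)\vee\big((Ay\to Ax)\wedge(By\to Bx)\big)\big],\\
H_3:\quad&\forall x\,\big[(q\prec Ax)\vee\exists y\big((Ax\prec Ay)\wedge(Ay\to q)\big)\big]\ \wedge\\
&\exists x\big((Ax\to q)\wedge(q\prec Bx)\big).
\end{aligned}$$
Their order-theoretic meaning is given in §3.3. Define
$$C:=q\vee\exists x(Ax\vee Bx),\qquad\theta:=H\to C.$$

For a formula $\delta$ in which $x,y,z$ are not free, put
$$\begin{aligned}
A^+x&:=\forall z\big(Az\vee(Az\to Ax)\big),\\
K(\delta)&:=\exists z\big(Bz\wedge(Az\to\delta)\big),\\
\Phi_1&:=\forall y\,(Ay\to Py),\\
\Phi_2&:=\forall x\forall y\,\big[\big(A^+x\wedge(Ax\to Py)\big)\to Py\big],\\
\Phi_3(\delta)&:=\forall y\,\big[\big(Py\wedge\forall x(A^+x\to Ax\vee\delta)\big)\to Ay\vee\delta\big].
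\end{aligned}$$
Finally, let
$$\Phi:=\Phi_1\wedge\Phi_2\wedge\Phi_3(K(q))\wedge\forall u\,\Phi_3(K(Pu)),\qquad\psi:=\Phi\to\theta .$$
Classically, $\alpha\prec\beta$ is equivalent to $\alpha\vee\beta$. So $H_1$ classically implies $C$, and both $\theta$ and $\psi$ are classically valid.

**Lemma 1.** $\theta^t\in\mathsf{QS4}+\psi^t$.

*Proof.* Let $S$ be the modal sentence $\forall x\big((A^+x)^t\to(Ax)^t\big)$. Substitute $S\to(Ay)^t$ for $Py$. This leaves $\theta^t$ unchanged, so it suffices to show that it turns $\Phi^t$ into a theorem of $\mathsf{QS4}$. By (F2), we must check that $\Phi$ is forced in every model in which
$$w\Vdash Pb\iff\text{every $v\ge w$ with $v\models S$ forces $Ab$.}$$

The sentence $\Phi_1$ holds by persistence.

For $\Phi_2$, suppose $w$ forces $A^+a$ and $Aa\to Pb$, and let $v\ge w$ satisfy $S$. Then $v$ forces $A^+a$, hence $Aa$, hence $Pb$, hence $Ab$. Thus $w\Vdash Pb$.

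For $\Phi_3(\delta)$, with $\delta$ arbitrary, suppose $w$ forces $Pb$ and $\forall x(A^+x\to Ax\vee\delta)$. If $w\nVdash\delta$, then $w\models S$, and so $w\Vdash Ab$. ∎

### 3.2. Simple interpretations

Let $G=\mathbb Z\times\mathbb Z$ be the lexicographically ordered group. Let $V$ be the ordered sum
$$V=\{\bot\}\ +\ \big(\mathbb Z\times(\mathbb Z\cup\{-\infty,+\infty\})\big)\ +\ \{\Omega\}\ +\ \{\top\},$$
with the product ordered lexicographically. This is a complete chain containing $G$. It is a complete Heyting algebra, in which $a\Rightarrow b$ equals $\top$ if $a\le b$ and equals $b$ otherwise. Translation by $g\in G$ extends to an order automorphism of $V$ fixing $\bot,\Omega,\top$.

Call $v\in V$ a *limit* if it is the supremum of a nonempty set with no greatest element. The limits are $\Omega$ and the points $(n,+\infty)$. Hence:

> No limit lies in $G$, and every limit has an immediate successor in $V$.

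A *term* is a constant from $V$ or an expression $x_i+g$ with $g\in G$. Variables range over $G$. A subset of $G^k$ is *simple* if it is defined by a Boolean combination of inequalities between terms. A function $G^k\to V$ is *simple* if $G^k$ is a finite union of simple sets, on each of which the function is given by a term.

**Lemma 2.** A simple function takes only finitely many limit values. Simple functions are closed under $\min$, $\max$ and $\Rightarrow$, under substitution of variables or elements of $G$ for variables, and under suprema and infima over a variable.

*Proof.* Nonconstant terms take values in $G$, which gives the first assertion. For $\min$, $\max$ and $\Rightarrow$, intersect the pieces of the two functions and split further according to the order of the two terms. Substitution is immediate.

Now let $h(x,\bar y)$ be simple. We may assume that each piece is defined by a conjunction of strict and weak inequalities. It suffices to treat the supremum and infimum over $x$ on one piece.

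After translation, each inequality either does not depend on $x$ or compares $x$ with a term in $\bar y$. Since $G$ is discrete, an upper bound on $x$ is either unsatisfiable or can be written as $x\le t$, where $t$ is $G$-valued or is one of the constants $(n,+\infty),\Omega$. Likewise, a lower bound is unsatisfiable or can be written as $t\le x$, where $t$ is $G$-valued or is one of $(n,-\infty),\bot$. So a nonempty piece has the form
$$\chi(\bar y)\ \wedge\ l(\bar y)\le x\le u(\bar y).$$
Here $\chi$ defines a simple set, $l$ is the maximum of $\bot$ and the lower bounds, and $u$ is the minimum of $\Omega$ and the upper bounds.

Given the possible values of $l$ and $u$, whenever $l\le u$ the set $\{x\in G:l\le x\le u\}$ is nonempty, with infimum $l$ and supremum $u$. Suppose $\bar y$ lies in the simple set defined by $\chi\wedge l\le u$. If $h=x+g$ on the piece, its infimum and supremum are $l+g$ and $u+g$. If $h=t(\bar y)$, both are $t(\bar y)$. For all other $\bar y$ they are $\top$ and $\bot$. These are simple functions of $\bar y$. ∎

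A *simple interpretation* assigns a simple function $G^k\to V$ to each $k$-ary letter. Formulas are evaluated in $V$, with quantifiers read as infima and suprema over $G$. By Lemma 2, every formula then defines a simple function.

### 3.3. Evaluating the sentences

Fix a simple interpretation. Write $a(x),b(x),p(x),v_0,c$ for the values of $Ax,Bx,Px,q,C$. Put
$$R=\{a(x):x\in G\},\qquad R_v=\{r\in R:r\le v\}.$$

The formula $\alpha\prec\beta$ has value $\top$ if the value of $\alpha$ is less than that of $\beta$. Otherwise it has the value of $\alpha$.

Suppose $c<\top$. All of $a(x),b(x),v_0$ are at most $c$. So each comparison of two atoms in $H$ by $\to$ or $\prec$ has value $\top$ if the corresponding inequality $\le$ or $<$ holds, and has value at most $c$ otherwise. This dichotomy is preserved by $\wedge,\vee,\forall,\exists$. Therefore $H$ has value $\top$ if the following three conditions hold, and value at most $c$ otherwise.

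* **(h1)** Every $r\in R$ has an immediate successor $r^+$ and an immediate predecessor in $R$.
* **(h2)** There is a strictly increasing $f:R\to R$ with $b(x)=f(a(x))$ for all $x$.
* **(h3)** The value $v_0$ is *good*. Here $v\in V$ is called good if $R_v$ has no greatest element and $f(r)>v$ for some $r\in R_v$.

Under these conditions $A^+x$ has value $\inf\{r\in R:r>a(x)\}=a(x)^+$. If $\delta$ has a good value $v$, then $K(\delta)$ has value
$$k(v):=\sup f[R_v].$$
Indeed, the $z$ with $a(z)\le v$ contribute $f(a(z))$, and the others contribute at most $v$, which is less than $k(v)$.

**Lemma 3.** The sentence $\psi$ has value $\top$ in every simple interpretation.

*Proof.* Otherwise both $\Phi$ and $H$ have value greater than $c$. Then $c<\top$ and (h1)–(h3) hold. We use the following observation:
$$\text{if }(s\Rightarrow s')>c\text{ and }\min(s,s')\le c,\text{ then }s\le s'. \tag{2}$$
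By $\Phi_1$ and (2), $a(y)\le p(y)$. By $\Phi_2$ and (2), $r\le p(y)$ implies $r^+\le p(y)$ for $r\in R$. So $R_{p(y)}$ contains $a(y)$ and has no greatest element.

*Claim.* Let $v$ be good, and equal either to $v_0$ or to some $p(u)$. Then $k(v)$ is a limit, and there is $y$ such that $p(y)$ is good and $k(p(y))>k(v)$.

Put $d=k(v)$, so $d\le c$. It is the value of a formula $\delta$, either $K(q)$ or $K(Pu)$, for which $\Phi_3(\delta)$ has value greater than $c$. The set $f[R_v]$ is nonempty and has no greatest element, so $d$ is a limit. Also $d\notin R$, since otherwise its predecessor in $R$ would bound $f[R_v]$.

If $r\in R$ and $r\le d$, then $r<f(s)$ for some $s\in R_v$, and hence $r^+\le d$. So $A^+x\to Ax\vee\delta$ has value $\top$ when $a(x)\le d$. When $a(x)>d$, it has value at least $a(x)$. In both cases its value exceeds $d$. Since $d$ has an immediate successor in $V$, the value $m$ of $\forall x(A^+x\to Ax\vee\delta)$ also exceeds $d$.

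Choose $r\in R_v$ with $f(r)>v$, and choose $y$ with $a(y)=f(r)$. Then $a(y)\le d$. By $\Phi_3(\delta)$ and (2),
$$\min(p(y),m)\le\max(a(y),d)=d,$$
so $p(y)\le d$.

Since $a(y)>v$, the element $f(a(y))$ bounds $f[R_v]$. As $d\notin R$, this gives $f(a(y))>d\ge p(y)$. Thus $p(y)$ is good, and $k(p(y))\ge f(a(y))>d$. This proves the claim.

Start from $v_0$ and apply the claim repeatedly. The formula $K(Pu)$ then takes infinitely many limit values as $u$ varies. This contradicts Lemma 2. ∎

**Proof of Theorem A(1).** Take a substitution instance of $\psi$, a simple interpretation, and values for the parameters. By Lemma 2, the value of this instance is the value of $\psi$ in another simple interpretation. By Lemma 3 it is $\top$. The axioms of $\mathsf{QG}$ hold in every complete chain. By (F1) and (F2), every theorem of $\mathsf{QG}+\psi$ has value $\top$ in every simple interpretation.

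Now take
$$a(x)=x,\qquad b(x)=x+(1,0),\qquad v_0=(0,+\infty).$$
Then $c=\Omega$ and (h1)–(h3) hold, so $\theta$ has value $\Omega<\top$. Together with Lemma 1, this proves (1).

If $\psi\in L\subseteq\mathsf{QG}+\psi$, a companion of $L$ would contain $\psi^t$ and hence $\theta^t$. But $\theta\notin L$. ∎

## 4. Logics of finite depth

The inconsistent logic trivially has a companion. Let $L$ be consistent with $\mathrm{bd}_n\in L$, and regard $\mathfrak M_L$ as a modal model. We show that in this model every boxed formula is equivalent to the translation of an intuitionistic formula. We use negation relative to a formula, as in [FF], but no result of that paper.

Call a modal formula *flat* if it is built from translations $\alpha^t$ by $\neg,\wedge,\exists$. Fix such a construction of a flat formula $\chi$, and call its stages the *components* of $\chi$. Let $\delta$ be an intuitionistic formula whose free variables do not occur in $\chi$. For components, define
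$$(\alpha^t)^\delta=\alpha,\quad(\neg\eta)^\delta=\eta^\delta\to\delta,\quad(\eta\wedge\zeta)^\delta=\eta^\delta\wedge\zeta^\delta,\quad(\exists x\,\eta)^\delta=\exists x\,\eta^\delta .$$
If $\delta$ is a sentence over $D_v$, call $v$ *$\delta$-decisive* if $v\nVdash\delta$ and
$$v\Vdash\eta^\delta(\bar a)\vee(\eta^\delta(\bar a)\to\delta)$$
for every component $\eta$ and all $\bar a$ in $D_v$. At such a world,
$$v\models\eta(\bar a)\iff v\Vdash\eta^\delta(\bar a). \tag{3}$$
This follows by induction on $\eta$. In the negation step, $v$ forces exactly one of $\eta^\delta(\bar a)$ and $\eta^\delta(\bar a)\to\delta$. The other steps are immediate.

Define finite sets of formulas $\Delta_k$. Let $\Delta_0=\{\bot\}$. Let $\Delta_{k+1}$ consist of the formulas
$$\eta^\delta(\bar y)\vee(\eta^\delta(\bar y)\to\delta),$$
one for each $\delta\in\Delta_k$ and each component $\eta$, where the free variables of $\eta$ are renamed to fresh variables $\bar y$. Every member of $\Delta_k$ is a substitution instance of $\mathrm{bd}_k$. Write $\bar z_\delta$ for the free variables of $\delta$.

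**Lemma 4.** In $\mathfrak M_L$, for every $w$ and all $\bar a$ in $D_w$,
$$w\models\Box\neg\chi(\bar a)\iff w\Vdash\bigwedge_{k<n}\ \bigwedge_{\delta\in\Delta_k}\forall\bar z_\delta\,\big(\chi^\delta(\bar a)\to\delta\big).$$

*Proof.* Suppose $v\ge w$ and $v\models\chi(\bar a)$. Take the greatest $k\le n$ such that some $\delta\in\Delta_k$, with its variables instantiated in $D_v$, is not forced at $v$. Such a $k$ exists because $\bot\in\Delta_0$, and $k<n$ because $\mathrm{bd}_n\in L$. All instances of $\Delta_{k+1}$ are forced at $v$, so $v$ is $\delta$-decisive. By (3), $v\Vdash\chi^\delta(\bar a)$. Hence the right side fails.

Conversely, suppose the right side fails. Then some $u_0\ge w$ forces $\chi^\delta(\bar a)$ but not $\delta$, for an instance $\delta$ over $D_{u_0}$. We build a chain $u_0\le u_1\le\cdots$ of worlds not forcing $\delta$. At stage $i$, consider a sentence $\alpha$ over $D_{u_i}$. If $u_i\Vdash\alpha\to\delta$, put $u_{i+1}=u_i$. Otherwise choose $u_{i+1}\ge u_i$ forcing $\alpha$ but not $\delta$.

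The domains are countable, so we can arrange that every sentence over $\bigcup_iD_{u_i}$ is considered. By (F3), the union $v$ of the chain is a world. It is $\delta$-decisive and forces $\chi^\delta(\bar a)$. By (3), $v\models\chi(\bar a)$. ∎

**Proof of Theorem A(2).** Atoms are persistent in $\mathfrak M_L$, so they are equivalent to their translations. By induction and Lemma 4, every modal formula is equivalent in $\mathfrak M_L$ to a flat formula, and every formula $\Box\varphi$ is equivalent to a translation $\alpha^t$. These equivalences hold under all assignments and introduce no free variables.

Let $\gamma\in L$. Every atom of $\gamma^t$ stands directly under a box. So each modal substitution instance of $\gamma^t$ is equivalent in $\mathfrak M_L$ to the translation of an intuitionistic substitution instance of $\gamma$. It is therefore true in $\mathfrak M_L$.

By (F1), all of $M=\mathsf{QS4}+\{\gamma^t:\gamma\in L\}$ is true in $\mathfrak M_L$. If $\gamma\notin L$, then $\mathfrak M_L$ refutes $\gamma^t$, so $\gamma^t\notin M$. Thus $M$ is a companion of $L$. ∎

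**Proof of Theorem A(3).** If $\Lambda$ has finite depth, apply part (2). Otherwise $\Lambda\subseteq\mathsf{LC}$ by (F4). For any $\Lambda\subseteq\mathsf{LC}$, the logic $L=\mathsf{IQC}+\Lambda+\psi$ is intermediate and has no companion, by part (1).

It remains to compute its propositional fragment. Erase all quantifiers and arguments from formulas. Then $H_1$ becomes a conjunction containing $(A\to A)\to A$, and $C$ becomes $q\vee A\vee B$. So $\theta$ and $\psi$ become intuitionistic tautologies. Erasure therefore takes every theorem of $L$ to a theorem of $\Lambda$, and the propositional fragment of $L$ is $\Lambda$. The last assertion follows from (F4). ∎

## 5. No propositional axiom can be added to QS4

### 5.1. Grzegorczyk's logic

For $\mathsf{QGrz}$ there is a short counterexample:
$$\kappa:=\forall x\forall y\,(Ax\vee By)\to\neg\neg(\forall xAx\vee\forall yBy).$$

Take worlds $0<1<\cdots$ with $D_n=\{0,\dots,n\}$. At world $n$, make all atoms true except $A(n)$ if $n$ is even, and except $B(n)$ if $n$ is odd. This valuation is persistent. The premise of $\kappa$ is forced everywhere, while $\forall xAx$ and $\forall yBy$ are forced nowhere. So $\kappa\notin\mathsf{IQC}$.

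Put $s=\forall x\Box Ax$ and $s'=\forall y\Box By$. The translated premise implies $\Box(s\vee s')$. McKinsey's axiom, which is a theorem of $\mathsf{Grz}$, gives $\Box(\Diamond\Box s\vee\Diamond\Box\neg s)$. Together these yield $\Box\Diamond(\Box s\vee\Box s')$, which is the translated conclusion. So $\kappa^t\in\mathsf{QGrz}$.

### 5.2. Proof of Theorem B

Let $\varphi\notin\mathsf{S4}$ be propositional. We find a sentence $\theta_F\notin\mathsf{IQC}$ with $\theta_F^t\in\mathsf{QS4}+\varphi$.

By the finite model property of $\mathsf{S4}$, $\varphi$ fails at a point $r$ of a model on a finite preorder $(F,\sqsubseteq)$. Write ${\uparrow}i=\{j:i\sqsubseteq j\}$. For each $i\in F$, take a unary letter $A_i$ and put $q_i=\forall xA_ix$. Let $H_F$ be the conjunction of

* $\forall x\forall y(A_ix\vee A_jy)$, for $i\ne j$;
* $\forall x(A_ix\vee q_j)$, for $i\not\sqsubseteq j$;
* $\bigwedge_{j\notin X}q_j\to\bigvee_{j\in X}q_j$, for each $X\subseteq F$ not of the form ${\uparrow}i$.

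Let $\theta_F=H_F\to q_r$.

In any modal model, say that $v$ *has colour $i$* if $v\models\exists x\neg\Box A_ix$. Let $T(v)$ be the set of colours of worlds $v'\ge v$. Then $v\Vdash q_j$ iff $j\notin T(v)$. Consequently, $w\Vdash H_F$ iff every $v\ge w$ satisfies these conditions:

* $v$ has at most one colour;
* if $v$ has colour $i$, then $T(v)\subseteq{\uparrow}i$;
* $T(v)={\uparrow}j$ for some $j$.

*The sentence $\theta_F$ is not in $\mathsf{IQC}$.* Take as worlds the finite sequences $r=i_0\sqsubseteq\dots\sqsubseteq i_n$, ordered by extension. Give such a sequence the domain $\{0,\dots,n\}$, and make $A_{i_n}(n)$ its only false atom. The valuation is persistent. This world has exactly the colour $i_n$, and its set $T$ is ${\uparrow}i_n$. So the root forces $H_F$ but not $q_r$.

*Its translation is in $\mathsf{QS4}+\varphi$.* In an arbitrary modal model, suppose $w\Vdash H_F$ and $w\nVdash q_r$. For $v\ge w$, let $h(v)$ be the colour of $v$ if it has one. Otherwise let $h(v)$ be the first $j$, in a fixed enumeration of $F$, with $T(v)={\uparrow}j$.

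In both cases $T(v)={\uparrow}h(v)$. Indeed, if $v$ has colour $i$, then $T(v)$ is upward closed and $i\in T(v)\subseteq{\uparrow}i$.

If $v\le v'$, then $T(v')\subseteq T(v)$, so $h(v)\sqsubseteq h(v')$. If $h(v)\sqsubseteq j$, then some $v'\ge v$ has colour $j$, so $h(v')=j$. Thus $h$ is a p-morphism.

The condition $h(v)=i$ is expressed by a Boolean combination $\sigma_i$ of the sentences $\exists x\neg\Box A_jx$ and $q_j^t$, which depends only on $F$ and $i$. Obtain $\varphi^*$ from $\varphi$ by replacing each variable $p$ with $\bigvee\{\sigma_i:i\models p\}$. For $v\ge w$, we have $v\models\varphi^*$ iff $h(v)\models\varphi$. Since $w\nVdash q_r$, some $v\ge w$ has colour $r$. Hence $w\not\models\Box\varphi^*$.

It follows that $\Box\varphi^*\to\theta_F^t$ is true in all modal models. By (F2), $\theta_F^t\in\mathsf{QS4}+\varphi$. ∎

## 6. Maximal companions of IQC

Call a frame *continuous* if every chain $w_0\le w_1\le\cdots$ has an upper bound with domain $\bigcup_nD_{w_n}$. Let $M_c$ be the modal logic of all continuous frames. The frame of $\mathfrak M_{\mathsf{IQC}}$ is continuous, so:

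**(a)** $M_c$ is a modal companion of $\mathsf{IQC}$.

We show that $M_c$ encodes true arithmetic. We then obtain incompatible companions by changing the theory in which $M_c$ is computed.

### 6.1. Defining the standard numbers

Use a finite relational language for arithmetic that includes $<$ and a letter $\approx$ for equality. Write $x\le y$ for $\neg(y<x)$. Let $\mathrm{Ar}$ be a finite conjunction of prenex sentences saying classically that $\approx$ is a congruence and that the quotient is the nonnegative part of a discretely ordered commutative ring.

Add a unary letter $E$, read as "marked". Let $\mathrm{Dec}$ be the conjunction of $\forall\bar x(Q\bar x\vee\neg Q\bar x)$ over all these letters $Q$, including $E$. Put
$$Z(x)=\exists u(Eu\wedge u<x),\qquad Z'(x)=\exists u(Eu\wedge u\le x),$$
$$J=\mathrm{Dec}\wedge\mathrm{Ar}\wedge\forall x\big(Z(x)\prec Z'(x)\big),\qquad\iota=J\to\exists uEu .$$
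The last conjunct of $J$ says that whenever $Z(a)$ is not forced, some later world forces $Z'(a)$ but not $Z(a)$.

We have $\iota\notin\mathsf{IQC}$. To see this, take as worlds the finite sets $X\subseteq\mathbb N$, ordered by inclusion, with
$$D_X=(\mathbb N\times\{0\})\cup(X\times\{1\}).$$
Interpret the arithmetic letters on first coordinates, and mark the elements of $X\times\{1\}$. Then $\mathrm{Dec}$ and $\mathrm{Ar}$ are forced. The last conjunct of $J$ is witnessed by passing from $X$ to $X\cup\{n\}$, where $n$ is the first coordinate of $x$. The world $\varnothing$ does not force $\exists uEu$.

In any modal model, let $\mathfrak A_v$ be the classical structure on $D_v$ given by the forced atoms. Suppose $w\Vdash J$ and $w\le v\le v'$. By $\mathrm{Dec}$, $\mathfrak A_v$ is a substructure of $\mathfrak A_{v'}$, and forcing at $v$ agrees with truth in $\mathfrak A_v$ for existential formulas. By induction on the prefix, each prenex sentence of this language forced at $v$ is true in $\mathfrak A_v$. So $\mathfrak A_v\models\mathrm{Ar}$.

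Call an element *standard* if it represents a numeral. Define the modal formula
$$I(x):=\Box\Big(Z'(x)^t\to\exists y\big((Ey)^t\wedge\neg(Z(y)^t)\big)\Big).$$

**Lemma 5.** In a model on a continuous frame, suppose $w\Vdash J$ and $w\nVdash\exists uEu$. For $a\in D_w$, we have $w\models I(a)$ iff $a$ is standard in $\mathfrak A_w$.

*Proof.* If $a$ is standard, it remains standard in each $\mathfrak A_v$ with $v\ge w$. Up to $\approx$, it has only finitely many predecessors there. So if some marked element is $\le a$, there is a least marked element. Hence $w\models I(a)$.

If $a$ is nonstandard, choose $a=a_0>a_1>\cdots$ in $D_w$. We choose worlds $w\le w_0\le w_1\le\cdots$ with
$$w_n\Vdash Z'(a_n),\qquad w_n\nVdash Z(a_n).$$
The last conjunct of $J$ permits this, because $w\nVdash Z(a_0)$ and because $w_n\nVdash Z(a_n)$ implies $w_n\nVdash Z(a_{n+1})$.

Let $v$ be an upper bound with domain $\bigcup_nD_{w_n}$. Then $v\Vdash Z'(a)$. Any marked $b\in D_v$ belongs to some $D_{w_n}$ and is marked there, so $b\ge a_n$. At $w_{n+1}$ there is a marked element $\le a_{n+1}<b$. Thus $v\Vdash Z(b)$ for every marked $b$, and $w\not\models I(a)$. ∎

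For an arithmetical sentence $\rho$, let $\rho^I$ be obtained by boxing its atoms and relativizing its quantifiers to $I$. Put
$$\mu_\rho:=\big(J^t\wedge\neg(\exists uEu)^t\big)\to\rho^I .$$
Lemma 5 gives:

**(b)** If $\rho$ is true in $\mathbb N$, then $\mu_\rho\in M_c$.

Since $(\neg\rho)^I=\neg\rho^I$, we also have:

**(c)** A modal logic containing both $\mu_\rho$ and $\mu_{\neg\rho}$ contains $\iota^t$, and so is not a companion of $\mathsf{IQC}$.

### 6.2. Proof of Theorem C

Code syntax arithmetically. Statements (a) and (b) are then two theorems of ZFC. Let $T_0$ be a finite part of ZFC that proves them, together with Robinson's axioms for $\mathbb N$ and Tarski's clauses for truth in $\mathbb N$. Let $T$ be $T_0$ plus all true $\Pi^0_1$ sentences. By the reflection theorem, $T_0$ holds in some level $V_\lambda$ of the cumulative hierarchy, with $\lambda>\omega$ a limit ordinal. Arithmetic is standard there, so $T$ is consistent.

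For a consistent theory $T'\supseteq T$, define
$$M(T')=\{\varphi:\ T'\vdash\ulcorner\varphi\urcorner\in M_c\}.$$
This is a modal logic containing $\mathsf{QS4}$. Indeed, $T_0$ proves that $M_c$ is one, and it verifies each particular axiom and each particular application of a rule.

It is also a companion of $\mathsf{IQC}$. If $\alpha\in\mathsf{IQC}$, then $\alpha^t\in\mathsf{QS4}\subseteq M(T')$. If $\alpha\notin\mathsf{IQC}$, this fact is a true $\Pi^0_1$ sentence. By (a), $T$ then proves $\ulcorner\alpha^t\urcorner\notin M_c$. So $\alpha^t\notin M(T')$ by consistency.

By (b), $T'\vdash\rho$ implies $\mu_\rho\in M(T')$.

Every consistent finite extension $T'$ of $T$ leaves some arithmetical sentence undecided. This is Rosser's theorem relative to the halting problem, and we recall the argument. Otherwise the set $X$ of arithmetical theorems of $T'$ would be $\Delta^0_2$. Define $X$ and its complement by $\exists y\,\pi(x,y)$ and $\exists y\,\pi'(x,y)$, with $\pi,\pi'$ in $\Pi^0_1$. Put
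$$\xi(x)=\exists y\big(\pi(x,y)\wedge\forall z\le y\,\neg\pi'(x,z)\big).$$
The theory $T$ correctly decides every numerical instance of $\pi$ and $\pi'$. So it proves $\xi(n)$ for $n\in X$ and $\neg\xi(n)$ for $n\notin X$. A fixed point $\rho\leftrightarrow\neg\xi(\ulcorner\rho\urcorner)$ now gives a contradiction.

We can therefore build a full binary tree of consistent finite extensions of $T$, splitting on an arithmetical sentence at each node. Its branches give $2^{\aleph_0}$ consistent theories, any two of which disagree on an arithmetical sentence. By (c), no companion of $\mathsf{IQC}$ contains two of the corresponding logics $M(T')$.

The union of a chain of companions is a companion. By Zorn's lemma, each $M(T')$ extends to a maximal companion, and these extensions are distinct. The language is countable, so there are at most $2^{\aleph_0}$ companions. ∎

## 7. The temporal translation and Kripke incompleteness

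We recall the systems of [Co, BC1]. The logic $\mathsf{Q^\circ K}$ extends $\mathsf K$ by generalization and the following *quantifier axioms*:
$$\forall y(\forall x\varphi\to\varphi(y/x)),\qquad\forall x(\varphi\to\chi)\to(\forall x\varphi\to\forall x\chi),$$
$$\forall x\forall y\varphi\leftrightarrow\forall y\forall x\varphi,\qquad\varphi\to\forall x\varphi\quad(x\text{ not free in }\varphi).$$
In its Kripke models, variables take values in an outer domain $U$, and quantifiers at $w$ range over an inner domain $D_w\subseteq U$. The Barcan scheme $\mathsf{BF}$ is $\forall x\Box\varphi\to\Box\forall x\varphi$. A frame validates it iff its inner domains decrease along the accessibility relation.

The logic $\mathsf{Q^\circ S4.t}$ extends the tense logic $\mathsf{S4.t}$ by generalization, the quantifier axioms, and
$$\mathsf{NID}:\ \forall x\varphi\to\varphi\quad(x\text{ not free in }\varphi),\qquad\mathsf{CBF_F}:\ \Box_F\forall x\varphi\to\forall x\Box_F\varphi .$$
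Its frames are the preorders with nonempty increasing inner domains. The temporal translation $\alpha^\tau$ is defined like $\alpha^t$, with $\Box=\Box_F$, except that $(\exists x\alpha)^\tau=\Diamond_P\exists x\,\alpha^\tau$.

The next three propositions prove Theorem D.

**Proposition 6.** If $\psi\in L\subseteq\mathsf{QG}+\psi$, there is no logic $N\supseteq\mathsf{Q^\circ S4.t}$ such that $\alpha\in L\iff\alpha^\tau\in N$ for all sentences $\alpha$.

*Proof.* By [BC1, Prop. A.1 and Lemma A.2], $\mathsf{Q^\circ S4.t}$ proves $\Diamond_P\exists x\varphi\to\exists x\Diamond_P\varphi$ and $\Diamond_P\alpha^\tau\to\alpha^\tau$. So it proves $\Diamond_P\exists x\,\alpha^\tau\leftrightarrow\exists x\,\alpha^\tau$. By induction it proves $\alpha^\tau\leftrightarrow\alpha^t$.

It also proves the universal closure of every theorem of $\mathsf{QS4}$, by induction on derivations. Universal instantiation is handled by the first quantifier axiom, modus ponens by the second, and necessitation by $\mathsf{CBF_F}$. Vacuous quantifiers are removed by $\mathsf{NID}$.

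Hence the derivation in Lemma 1 can be carried out in $N$. So $\psi^\tau\in N$ implies $\theta^\tau\in N$, although $\theta\notin L$. ∎

For the next two proofs, let $R$ be a binary letter. All other letters are interpreted as empty.

**Proposition 7.** The sentence
$$\beta:=\Diamond\exists y\top\to\exists y\forall u\,\Diamond\big(R(y,u)\to\exists zR(z,u)\big)$$
is valid on every frame for $\mathsf{Q^\circ K+BF}$, but is not a theorem of that logic.

*Proof.* If the antecedent holds at $w$, choose an accessible world $v$ and an element of $D_v\subseteq D_w$. This element witnesses $\exists y$, with $v$ witnessing the diamond for every $u$. So $\beta$ is valid.

Now take two worlds $w,v$, with $(w,v)$ the only accessible pair. Let
$$U=\mathbb N\cup\{*\},\qquad D_w=\mathbb N,\qquad D_v=\{*\}.$$
At both worlds interpret $R$ as $\{(n,n+1):n\in\mathbb N\}$. This is a model of $\mathsf{Q^\circ K}$.

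At $v$, boxed formulas are true and quantifiers just substitute $*$. So every formula is equivalent at $v$ to a Boolean combination of atoms. Fix all variables other than $x$. Every atom containing $x$ is false when $x=*$, and also when $x$ is a sufficiently large number. So if $\varphi(n)$ holds at $v$ for all $n\in\mathbb N$, then $\varphi(*)$ holds at $v$.

This shows that every instance of $\mathsf{BF}$ is true at $w$, and such instances are trivially true at $v$. The rules preserve truth at all worlds under all assignments. Thus every theorem of $\mathsf{Q^\circ K+BF}$ is true in the model. But $\beta$ fails at $w$: given $y=n$, take $u=n+1$. ∎

The last proof uses quantifiers at two worlds that do not commute with each other. Nonstandard quantifiers were used to refute permutation principles by Fine [Fi] and by Goldblatt and Hodkinson [GH].

**Proposition 8.** The sentence
$$\varepsilon:=\forall x\,\Box_P\Box_F\,\forall y\,\Diamond_P\Diamond_F\big(R(x,y)\to\exists zR(z,y)\big)$$
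is valid on every frame for $\mathsf{Q^\circ S4.t}$, but is not a theorem of that logic.

*Proof.* For validity, take $a\in D_w$, worlds $u\le w$ and $v\ge u$, and $b\in D_v$. From $v$ we can return through $u$ to $w$, where $R(a,b)\to\exists zR(z,b)$ holds.

For underivability, take worlds $0,1,2$, with $0$ below the incomparable worlds $1$ and $2$. Variables take values in $\mathbb N$. At every world, let $R(m,n)$ mean that $m$ is odd, $n$ is even and $m<n$. Interpret connectives and modalities as usual. Interpret $\forall x\varphi$ as follows.

* At world $0$, it means that $\varphi(0)$ holds there.
* At world $i\in\{1,2\}$, it means that $\varphi(0)$ holds there, and that $\varphi(n)$ holds there for all sufficiently large $n\equiv i\pmod 2$.

The $\mathsf{S4.t}$ axioms hold, and all rules preserve truth at all worlds under all assignments. The scheme $\mathsf{CBF_F}$ is trivial at worlds $1$ and $2$. At world $0$, its antecedent gives $\varphi(0)$ at all three worlds, which is its consequent. The quantifier axioms and $\mathsf{NID}$ are clear at world $0$. It remains to check them at $i\in\{1,2\}$.

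Call a formula *basic* if it is a Boolean combination of $\bot$ and atoms of the forms $R(x,y)$ and $\mathrm{Odd}(x)$. Extend $(\mathbb N,R,\mathrm{Odd})$ by one element $*$ to a structure $\mathfrak B_i$, with quantifiers ranging over $\{0,*\}$.

* In $\mathfrak B_1$, the element $*$ is odd and lies in no $R$-pair.
* In $\mathfrak B_2$, it is not odd, and the new $R$-pairs are the $(m,*)$ with $m$ odd.

Inspection of the atoms gives two facts. First, substituting $0$ or $*$ for a variable of a basic formula gives a formula equivalent in $\mathfrak B_i$ to a basic one. Second, for basic $\delta$ and parameters $\bar b$ in $\mathfrak B_i$, the truth value of $\delta(*,\bar b)$ equals that of $\delta(n,\bar b)$ for all sufficiently large $n\equiv i\pmod2$.

By induction, every modality-free formula in $R,\mathrm{Odd}$ is equivalent in $\mathfrak B_i$ to a basic formula and, under assignments in $\mathbb N$, has the same truth value in $\mathfrak B_i$ as at world $i$. Basic formulas have the same meaning at all worlds, and boxes amount to finite conjunctions over worlds. So a second induction shows that, at each world, every tense formula is equivalent to a basic formula with no new free variables.

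To check a quantifier axiom or $\mathsf{NID}$ at world $i$, we may therefore replace its schematic formulas by basic ones and evaluate in $\mathfrak B_i$. That is an ordinary structure with a nonempty inner domain, so the axiom holds. Hence all theorems of $\mathsf{Q^\circ S4.t}$ are true in our model.

For each $n$, the formula $\exists zR(z,n)$, that is, $\neg\forall z\neg R(z,n)$, is false at every world. So $\varepsilon$ reduces to $\forall x\Box_P\Box_F\forall y\,\neg R(x,y)$. For every odd $m$, the formula $\forall y\,\neg R(m,y)$ fails at world $2$. Hence $\varepsilon$ fails at world $1$. ∎
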